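# Derivative processes without contraction: a representation theorem for nonlinear locally stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic theory of nonlinear locally stationary processes rests on a stationary approximation, a derivative process and the functional dependence measure. For recursively defined models these objects are usually obtained from a contraction condition. We show that contraction is not needed. Consider a time-varying Markov process whose transition density is positive, smooth in time, and satisfies a drift and a tail condition. We prove that it has a version, driven by one i.i.d. sequence, with a Lipschitz stationary approximation, derivative processes and geometrically decaying dependence, in every $L^q$. The density need not be continuous in the state. This covers discontinuous threshold models and chaotic autoregressions. For the latter we also prove that no recursion in innovations can give such a representation.

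## 1 Introduction

For Gaussian locally stationary processes, regularity is a property of the law: one asks for a smooth time-varying spectral density (Dahlhaus, 1997). The nonlinear theory is organized differently. One writes the process as a function of i.i.d. variables and measures dependence by resampling one of them (Wu, 2005; Zhou and Wu, 2009). One then compares it with stationary processes $\tilde X_t(u)$ that are driven by the same variables and are differentiable in rescaled time $u$ (Dahlhaus and Subba Rao, 2006). Dahlhaus, Richter and Wu (2019), cited below as DRW, developed these ideas into a general calculus. Related frameworks underlie work on bandwidth selection (Richter and Dahlhaus, 2019), empirical processes (Phandoidaen and Richter, 2022) and simultaneous inference (Karmakar, Richter and Wu, 2022).

The assumptions of this calculus concern a coupling of infinitely many processes, so it is not clear which laws satisfy them. DRW verify them for recursions that are differentiable and contracting in the state. Bardet, Doukhan and Wintenberger (2022) treat contracting recursions with infinite memory. Many standard nonlinear models are excluded in this way, notably threshold autoregressions with jumps and noisy chaotic maps (Tong, 1990).

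A second theory was therefore developed, which uses only distributions. Truquet (2019, 2020) obtained approximation and differentiability of the finite-dimensional laws of ergodic Markov chains, as an alternative to derivative processes. Hafouta and Williams (2026) prove refined limit theorems in that setting. Recently Doukhan and Truquet (2026) showed that the natural innovations of a uniformly ergodic autoregression may fail to give a useful Bernoulli shift. They also point out that Doeblin's splitting gives another one with geometric dependence. Their construction concerns a single stationary chain and does not address smoothness in $u$.

We prove that, for a large class of Markov models, assumptions on the law alone already imply the whole pathwise structure. If the transition density has $J$ derivatives in time, then there are $J$ derivative processes, with all moments. Neither contraction nor continuity in the state is required. To our knowledge, derivative processes have not previously been constructed in this generality, even on a compact state space. We also show that for chaotic models the new noise cannot consist of innovations. The Bernoulli shift framework of DRW is thus strictly larger than anything their recursions can reach.

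Section 2 states the representation theorem. Section 3 gives the construction, which has three parts.

First, we split the chain (Nummelin, 1978; Athreya and Ney, 1978) so that the regeneration times do not depend on the parameters. Thinning renewals to give them a prescribed law is an idea from finitary coding (Akcoglu, del Junco and Rahe, 1979; Spinka, 2025).

Second, we realize a smooth family of densities by a process with smooth paths. The superposition principle (Ambrosio, Gigli and Savaré, 2008; Lisini, 2007) gives only absolutely continuous paths. The smooth random maps of Quas (1991) and Jost, Kell and Rodrigues (2015) require regularity in the state.

Third, we show that the cost of this realization is subexponential in the length of a regeneration cycle. Here we adapt the canonical path method of Jerrum and Sinclair (1989).

Section 4 treats nonlinear autoregressions and contains the impossibility result. Section 5 concludes. The longer proofs are in Supplement A.

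## 2 A general representation theorem

Let $E\subset\mathbb R^d$ be closed and convex, with $0$ in its interior. Let $|\cdot|$ be a norm on $\mathbb R^d$, extended to tuples by taking the maximum. Fix integers $p,J\ge1$. For $u\in[0,1]$ and $y\in E^p$ let $f(u,y,\cdot)$ be a probability density on $E$, with $f$ jointly measurable. For a sequence $x$ we write $y_t=(x_t,\dots,x_{t-p+1})$, and similarly with capital letters.

The *model* is the array $X_{t,n}$, $t\in\mathbb Z$, whose conditional density at time $t$ given the past is
$$f(u_{t,n},Y_{t-1,n},\cdot),\qquad u_{t,n}=(t/n\vee0)\wedge1,$$
and which is stationary for $t\le0$. The *frozen chain* at $u$ is the stationary chain with transition density $f(u,\cdot,\cdot)$. Under the assumptions below both laws exist, are unique and have uniformly bounded moments, by (3.1) and (3.3).

For $\theta\in[0,1]^\ell$ and $x\in E^\ell$ put $x_t=0$ for $t\le0$ and
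$$f_\theta(x)=\prod_{t=1}^\ell f(\theta_t,y_{t-1},x_t).$$
The constants $c,C$ may change from line to line. They never depend on time, on the parameters $u,\theta$ or on the length of a path.

**Assumption 2.1.**

**(A1)** (Positivity) $f$ is bounded and bounded away from zero on bounded subsets of $[0,1]\times E^p\times E$.

**(A2)** (Drift) There is $\chi\in(0,1)$, and for each $r\ge1$ a constant $C_r$, such that
$$\Big(\int|x|^rf(u,y,x)\,dx\Big)^{1/r}\le\chi|y|+C_r .$$

**(A3)** (Smoothness in time) $u\mapsto f(u,y,x)$ is $C^J$, and for some $D\geq 1$
$$|\partial_u^j\log f(u,y,x)|\le C(1+|y|+|x|)^D,\qquad 1\le j\le J.$$

**(A4)** (Connected tails) Put $\beta=\chi^{1/(2p)}$. There are $R_0,\Gamma\ge1$ with the following property. Define the *envelope* of a path $x$ by
$$S_0(x)=R_0,\qquad S_t(x)=\max\{R_0,\ \beta S_{t-1}(x),\ |x_t|\}.$$
For each $\ell$ and $\theta\in[0,1]^\ell$ there is a random $C^J$ curve $\gamma:[0,1]\to E^\ell$ such that $\gamma(0)$ has density $f_\theta$, $|\gamma(1)|\le R_0$, and for every $s$:

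- (a) $\gamma(s)$ has a density bounded by $\Gamma^\ell f_\theta$;
- (b) $|\gamma_t(s)|\le S_t(\gamma(0))$ for $t\le\ell$;
- (c) $|\gamma^{(j)}(s)|\le\Gamma^\ell(1+|\gamma(0)|)^D$ for $1\le j\le J$.

Condition (A2) controls growth and does not compare two states. Condition (A4) says that a finite path can be pulled into a bounded set without crossing very unlikely regions. It allows a cost that is *exponential* in the length of the path, and it remains true if $R_0$ is increased. If $E$ is compact, (A2) is trivial and (A4) holds with a constant curve. Unbounded models are treated in Section 4.

**Theorem 2.2 (Representation).** *Under Assumption 2.1 there are i.i.d. variables $\varepsilon_t$ and measurable maps $H,H_{t,n}$ such that, with $\mathcal F_t=(\varepsilon_t,\varepsilon_{t-1},\dots)$, the processes*
$$\tilde X_t(u)=H(u,\mathcal F_t),\qquad X_{t,n}=H_{t,n}(\mathcal F_t)$$
*have the following properties for every $q\ge1$.*

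1. *$(X_{t,n})_t$ has the law of the model, and $(\tilde X_t(u))_t$ has the law of the frozen chain at $u$.*
2. *Almost surely $u\mapsto\tilde X_t(u)$ is $C^J$, and $\big\|\sup_u|\partial_u^j\tilde X_t(u)|\big\|_q<\infty$ for $0\le j\le J$.*
3. *$\|X_{t,n}-\tilde X_t(t/n)\|_q\le C_q/n$ for $1\le t\le n$.*
4. *There is $\lambda<1$ such that, if $\varepsilon_{t-k}$ is replaced by an independent copy, then with probability at least $1-C\lambda^k$ the whole function $\tilde X_t(\cdot)$ and all $X_{t,n}$, $n\ge1$, remain unchanged.*

The functional dependence measure $\delta_q(k)$ of a process is the $L^q$ norm of the change caused by the replacement in part 4, maximized over $t$. Taylor's formula and the Cauchy–Schwarz inequality give the following consequence.

**Corollary 2.3.** *For every $q\ge1$ we have $\|\tilde X_t(u)-\tilde X_t(v)\|_q\le C_q|u-v|$ and*
$$\Big\|X_{t,n}-\sum_{j=0}^{J-1}\frac{(t/n-u)^j}{j!}\,\partial_u^j\tilde X_t(u)\Big\|_q\le C_q\big(|t/n-u|^J+n^{-1}\big).$$
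*The dependence measures of $X_{t,n}$ and of $\partial_u^j\tilde X_t(u)$, $0\le j\le J$, are at most $C_q\lambda^{k/(2q)}$, uniformly in $n$ and $u$. In particular, conditions (S1)–(S3) and (M1)–(M3) of DRW hold with $\alpha=1$ for every $q$.*

The limit theorems and bias expansions that DRW derive from these conditions therefore apply to this version of the model. Any conclusion about the distribution of a statistic then holds for every version. By part 4, every measurable function of finitely many consecutive observations with polynomial growth also has geometrically decaying dependence measure. This includes discontinuous functions.

**Remark 2.4 (A tail condition is necessary).** Let $f_0$ be the even density proportional to $e^{-x^2}$ if $|x|\in\bigcup_{j\ge0}[2j+1,2j+2]$, and to $e^{-|x|}$ otherwise. The independent observations with density $(1+\frac u2\operatorname{sign}x)f_0(x)$ satisfy (A1)–(A3). Let $\varphi_j$ rise smoothly from $0$ to $1$ across $[2j+1,2j+2]$, with derivatives bounded uniformly in $j$. Then $\partial_u\mathbb E\varphi_j(\tilde X_0(u))\ge ce^{-2j}$. If some version were Lipschitz in $L^q$ with $q>1$, Taylor's formula and Hölder's inequality would bound this derivative by $C\|\varphi_j'(\tilde X_0(u))\|_{q/(q-1)}\le Ce^{-cj^2}$. Hence (A4) cannot be omitted.

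## 3 Construction of the stationary approximation

### 3.1 Regeneration times that do not depend on the parameters

Fix $r_*$ with $\beta^{r_*}\le1/16$, and increase $R_0$ so that $C_{r_*}\le(\beta-\beta^2)R_0$. Let $B=\{x\in E:|x|\le R_0\}$, and let $\nu$ be the uniform density on $B^p$.

**Drift and ergodicity.** The pair $\Xi_t=(Y_t,S_t)$ is a Markov chain on the set of $(y,S)$ with $S\ge R_0$ and $|y_i|\le\beta^{1-i}S$. On this set $\chi|y|\le\beta^2S$. Put $V=S/R_0$ and $W=V^{r_*}1_{\{V>1\}}$. By (A2), for any parameter value,
$$\mathbb E[V_t^r\mid\Xi_{t-1}]\le3\beta^rV_{t-1}^r+b_r\qquad(r\ge r_*),\tag{3.1}$$
$$\mathbb E[W_t\mid\Xi_{t-1}]\le2\beta^{r_*}V_{t-1}^{r_*}\le(1+W_{t-1})/8.\tag{3.2}$$

We use Theorem 1.3 of Hairer and Mattingly (2011). Suppose that a kernel satisfies $PV\le\kappa V+K$ with $\kappa<1$, and has a minorization with constant $\delta$ on $\{V\le R\}$ for some $R>2K/(1-\kappa)$. Then it strictly contracts signed measures of mass zero in the norm $\int(1+aV)\,d|\mu|$. The number $a>0$ and the contraction factor depend only on $\kappa,K,R,\delta$.

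From a level set of $V$, sufficiently many steps inside $B$ lead to $S=R_0$. By (A1) this gives a multi-step minorization that is uniform in the parameters. With $\|\mu\|_{(r)}=\int V^rd|\mu|$ we conclude that there are $\lambda_r<1$ such that
$$\|\mu Q_1\cdots Q_m\|_{(r)}\le C(r)\lambda_r^m\|\mu\|_{(r)}\tag{3.3}$$
for all $\mu$ of mass zero and all one-step kernels $Q_i$ of $\Xi$.

**Cycles.** Fix parameters $\theta_1,\theta_2,\dots$ and $\iota\in\{0,1\}$. Draw $x_1,\dots,x_p$ from $\nu$, and make one ordinary step if $\iota=1$. Then continue in blocks of length $p$, and put $t_i=\iota+pi$. Let $P_i$ be the conditional density of the block following $t_i$. By (A1) there is $\delta\in(0,1/2]$ with $P_i\ge\delta\nu$ whenever $S_{t_i}=R_0$.

If $S_{t_i}>R_0$, the next block is drawn from $P_i$. If $S_{t_i}=R_0$, then with probability $c_i\le\delta$ the cycle ends, and the next block is drawn from $\nu$ and opens a new cycle. Otherwise the next block is drawn from $(P_i-c_i\nu)/(1-c_i)$.

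Each cycle uses a new fair coin $\iota$, whose only purpose is aperiodicity. Whatever the $c_i$ are, the resulting sequence is the chain with parameters $\theta_t$ started from $\nu$. Let $t_N$ be the end of the first cycle.

A curve $u\mapsto\theta(u)$ of parameter sequences, $u\in[0,1]$, is *admissible of order* $J'$, where $1\le J'\le J$, if each $\theta_t(\cdot)$ is $C^{J'}$ and its derivatives of orders $1,\dots,J'$ are bounded by $2$.

**Lemma 3.1.** *There is $\eta\in(0,\delta/4]$ such that, for all $\theta$ and $\iota$, one can choose $c_i\in[\eta,2\eta]$, depending only on $\iota$ and $\theta_1,\dots,\theta_{t_i}$, with*
$$\mathbb P(N=i)=\eta(1-\eta)^{i-1}.$$
*Along admissible curves of order $J'$ the $c_i$ are $C^{J'}$, with derivatives bounded uniformly in $i$ and in the curve.*

We call $(\iota,N)$ the *type* of the cycle and $k=\iota+pN$ its length. Given the type, the cycle has density
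$$\rho_\theta(x)=\frac{c_N\,|B|^{-p}}{\eta(1-\eta)^{N-1}}\;1_\Omega(x)\prod_{t=p+1}^kf(\theta_t,y_{t-1},x_t)\prod_{i=1}^{N-1}\omega_i(x).\tag{3.4}$$
Here $|B|$ is the volume of $B$,
$$\Omega=\{x\in E^k:S_t(x)=R_0\text{ for }t\le p\text{ and for }t=k\},$$
and $\omega_i=1-c_i1_{\{S_{t_i}=R_0\}}\nu/P_i\in[\frac12,1]$, with $\nu/P_i$ evaluated at the block following $t_i$. From (A1), (A3) and Lemma 3.1 we obtain, along admissible curves,
$$\rho_\theta\le C^kf_\theta,\qquad|\partial_u^j\log\rho_{\theta(u)}(x)|\le Ck(1+|x|)^D\quad(x\in\Omega,\ 1\le j\le J').\tag{3.5}$$

### 3.2 Smooth realizations of a cycle

The next lemma turns smoothness of densities into smoothness of paths. It requires no regularity in the space variable.

**Lemma 3.2.** *Let $\rho_u$, $u\in[0,1]$, be probability densities that are positive on a Borel set $\Omega\subset E^k$ and vanish elsewhere. Suppose that $u\mapsto\rho_u(z)$ is $C^J$ with $|\partial_u^j\log\rho_u(z)|\le A(z)$ for $1\le j\le J$. Let $\Lambda:\Omega^2\to[1,\infty)$ be symmetric and measurable, with*
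$$M_m:=\sup_v\iint\Lambda(x,x')^m\rho_v(x)\rho_v(x')\,dx\,dx'<\infty\quad\text{for all }m.$$
*Suppose that for each $v$ there is a probability kernel $\Pi_v(x,x';d\gamma)$ which, for almost all $(x,x')$, is concentrated on $C^J$ curves $\gamma:[0,1]\to\Omega$ from $x$ to $x'$, and that:*

*(i) for $1\le j\le J$, $\gamma^{(j)}$ vanishes at $0$ and $1$, $|\gamma^{(j)}|\le\Lambda(x,x')$, and $A\circ\gamma\le\Lambda(x,x')$;*

*(ii) for every measurable $\varphi\ge0$,*
$$\iint\frac{\rho_v(x)\rho_v(x')}{\Lambda(x,x')}\int\!\!\int_0^1\varphi(\gamma(s))\,ds\,\Pi_v(x,x';d\gamma)\,dx\,dx'\le\int\varphi\rho_v.$$

*Then there is a process $Z(u)$ with $C^J$ paths such that $Z(u)$ has density $\rho_u$ for every $u$, and for all $q\ge1$*
$$\mathbb E\max_{1\le j\le J}\sup_u|Z^{(j)}(u)|^q\le CM_m,$$
*where $C$ and $m$ depend only on $J$ and $q$.*

A direct use of (A4) gives a $\Lambda$ that is exponential in $k$. This is not enough, since the tail of $k$ has the small exponent $-\log(1-\eta)/p$. The central estimate is that the exponential cost improves to a subexponential one.

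**Proposition 3.3.** *For each type and each admissible curve of order $J'$ there is a process $Z(u)$ with $C^{J'}$ paths such that $Z(u)$ has density $\rho_{\theta(u)}$ and, for all $q\ge1$ and $\epsilon>0$,*
$$\mathbb E\max_{1\le j\le J'}\sup_u|Z^{(j)}(u)|^q\le C_{q,\epsilon}\,e^{\epsilon k}.$$
*The constant does not depend on the type or the curve.*

### 3.3 Proof of Theorem 2.2

Let $\varepsilon_t=(\iota_t,N_t,U_t,U_t')$ have independent components. Here $\iota_t$ is a fair coin, $N_t$ is geometric as in Lemma 3.1, and $U_t,U_t'$ are uniform. Put $L_t=\iota_t+pN_t$.

**The renewal set.** Consider orbits of the map $\sigma\mapsto\sigma+L_\sigma$. Given its points up to time $t$, an orbit started at or before $t$ has a point in $(t,t+p+1]$ with probability at least $\eta$. Every integer $\ge p^2$ is a sum of terms $p$ and $p+1$. Hence the orbit contains $t+p^2+p+1$ with conditional probability at least some $c>0$.

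Two orbits use different variables until they meet, so up to that time they behave like independent renewal processes. Consequently there is $\lambda<1$ such that
$$\mathbb P(\text{the orbits have not met within }m\text{ time units after the later start})\le C\lambda^m.\tag{3.6}$$
By the Borel–Cantelli lemma the orbits started at $-m$ stabilize on every half-line $[t,\infty)$ as $m\to\infty$. The limit $\mathcal R$ is a shift-equivariant orbit. It is unbounded in both directions by the first bound above. The set $\mathcal R\cap(-\infty,\sigma]$ is a function of $\mathcal F_{\sigma-1}$.

**Filling the cycles.** For each type, apply Proposition 3.3 to $\theta(u)=(u,\dots,u)$, and write the resulting random element of $C^J$ as a measurable function of a uniform variable. At $\sigma\in\mathcal R$, use the type $(\iota_\sigma,N_\sigma)$ and $U_\sigma$ to obtain such a process $Z_\sigma(\cdot)$. Put
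$$(\tilde X_\sigma(u),\dots,\tilde X_{\sigma+L_\sigma-1}(u))=Z_\sigma(u).$$

For the array, fix $\sigma$, $n$ and a type of length $k$. Let $\theta_j=u_{\sigma+j-1,n}$, $u_*=u_{\sigma,n}$ and $h=(k/n)\wedge1$. The curve
$$\theta_j(u)=u_*+\sin^2\!\Big(\frac{\pi u}{2h}\Big)(\theta_j-u_*)$$
is admissible of order $1$. It equals $(u_*,\dots,u_*)$ at $u=0$ and $\theta$ at $u=h$. Proposition 3.3 therefore gives a coupling of $\rho_{(u_*,\dots,u_*)}$ and $\rho_\theta$ whose difference has $q$-th moment at most $C_{q,\epsilon}(k/n)^qe^{\epsilon k}$. Using $U_\sigma'$, draw $(X_{\sigma,n},\dots,X_{\sigma+k-1,n})$ from the conditional law of the second component, given that the first equals $Z_\sigma(u_*)$. Both processes at time $t$ are now functions of $\mathcal F_t$.

**Part 1.** From the first point of $\mathcal R$ after $-m$ onwards, the types are i.i.d. and the cycles are conditionally independent with densities (3.4). By Lemma 3.1 this is the chain started from $\nu$ at that point. Let $m\to\infty$ and use (3.3).

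**Parts 2 and 3.** The event $\sigma\in\mathcal R$ is independent of $\varepsilon_\sigma$. Sum over the possible starting points of the cycle containing $t$. For $1\le j\le J$ this gives
$$\mathbb E\sup_u|\partial_u^j\tilde X_t(u)|^q\le C_{q,\epsilon}\,\mathbb E[L_0e^{\epsilon L_0}],$$
which is finite for small $\epsilon$. The case $j=0$ follows from $j=1$ and the moments of $\tilde X_t(0)$. Within a cycle, $|Z_\sigma(u_{t,n})-Z_\sigma(u_*)|\le(k/n)\sup|Z_\sigma'|$. The same summation thus gives
$$\mathbb E|X_{t,n}-\tilde X_t(t/n)|^q\le C_{q,\epsilon}\,n^{-q}\,\mathbb E[L_0^{q+1}e^{\epsilon L_0}].$$

**Part 4.** If $t-k\notin\mathcal R$, the replacement changes nothing. Otherwise two orbits leave $t-k$ with independent first steps. From their next common point onwards all cycles agree. Now apply (3.6). ∎

## 4 Application to nonlinear autoregressions

Let $E=\mathbb R$ and consider
$$X_{t,n}=m(t/n,Y_{t-1,n})+\sigma(t/n,Y_{t-1,n})\,\xi_t\tag{4.1}$$
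with i.i.d. $\xi_t$.

**Assumption 4.1.** The density $g$ of $\xi_t$ is positive and log-concave, and $\log g$ is $C^J$ with derivatives of at most polynomial growth. The functions $m,\sigma$ are measurable and $C^J$ in $u$, with $u$-derivatives bounded by a polynomial in $|y|$. Moreover $c\le\sigma\le C$, and $|m(u,y)|\le\chi|y|+C$ with $\chi\in(0,1)$. Finally, one of the following holds.

**(L)** For some $L<\infty$, however large, $|m(u,y)-m(u,y')|\le L(1+|y-y'|)$.

**(T)** There is a partition of $\mathbb R$ into finitely many intervals of positive length such that, on each product of $p$ of them, $m(u,\cdot)$ is affine and $\sigma(u,\cdot)$ is constant.

**Theorem 4.2.** *Assumption 4.1 implies Assumption 2.1. Hence Theorem 2.2 and Corollary 2.3 hold for (4.1).*

**Example 4.3.** Take Gaussian or logistic noise and $C^J$ coefficient curves.

(i) The threshold model
$$X_{t,n}=a_{0,\kappa}(t/n)+\sum_{j=1}^pa_{j,\kappa}(t/n)X_{t-j,n}+\sigma_\kappa(t/n)\xi_t,$$
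where the regime $\kappa$ is determined by fixed thresholds for the lagged values, satisfies (T). It suffices that $\sigma_\kappa>0$ and $\sup_{u,\kappa}\sum_{j\ge1}|a_{j,\kappa}(u)|<1$. The jumps of $m$ may be unbounded.

(ii) Condition (L) covers $m(u,y)=\sum_ja_j(u)y_j+b(u)\psi(y)$ with $\sup_u\sum_j|a_j(u)|<1$ and an arbitrary bounded measurable $\psi$.

(iii) In particular it covers $X_{t,n}=(3+t/n)\sin X_{t-1,n}+\xi_t$.

**The noise cannot consist of innovations.** In Section 3 a whole cycle is decided at its first time point. Thus $\mathcal F_t$ contains information on future observations, although the representation is causal. The next theorem shows that this cannot be avoided. Doukhan and Truquet (2026) proved that the *natural* innovations do not synchronize when the Lyapunov exponent is positive. Here we exclude a Lipschitz stationary approximation for *every* choice of innovations.

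**Theorem 4.4.** *In (4.1) let $p=1$, $\sigma=1$ and $\xi_t\sim N(0,1)$. Let $m$ be $C^2$ and bounded together with its derivatives of orders one and two. Let $\tilde X_t(v)=H(v,\mathcal F_t)$ be any realization of the frozen chains, on any i.i.d. sequence, such that*
$$\mathcal L(\tilde X_t(v)\mid\mathcal F_{t-1})=N\big(m(v,\tilde X_{t-1}(v)),1\big)\quad\text{for all }v.\tag{4.2}$$
*Fix $u$. Suppose that $\mathbb E\log|\partial_ym(u,\tilde X_0(u))|>0$, and that $\partial_um(u,\cdot)$ is not a constant multiple of $1-\partial_ym(u,\cdot)$. Then for every $q>1$*
$$\lim_{v\to u}\frac{\|\tilde X_0(v)-\tilde X_0(u)\|_q}{|v-u|}=\infty.$$

Every causal solution of a recursion $\tilde X_t(v)=G_{\varepsilon_t}(\tilde X_{t-1}(v),\dots,\tilde X_{t-r}(v),v)$ with the correct law satisfies (4.2), whatever $G$ is.

Theorem 4.4 applies at every $u$ to Example 4.3(iii) with standard normal noise. Indeed $|\mathbb E\cos(2j\tilde X_0(u))|\le e^{-2j^2}$. The Fourier series $\log|\cos x|=-\log2+\sum_{j\ge1}(-1)^{j+1}\cos(2jx)/j$ then bounds the Lyapunov exponent from below by $\log(3/2)-\sum_je^{-2j^2}>0$. This model has derivative processes of any prescribed order by Theorem 4.2, but no recursion produces even a Lipschitz stationary approximation in $L^2$.

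## 5 Concluding Remarks

For the Markov models of Assumption 2.1, the stationary approximation, the derivative processes and the geometric decay of the functional dependence measure all follow from properties of the law. On a compact convex state space, positivity and smoothness in time are sufficient. For chaotic models the price is that the driving noise must anticipate future observations. This does not affect the distribution of any statistic.

The result has limits. We need positive densities and all moments, and the thresholds in (T) do not move in time. The contraction theory of DRW needs neither densities nor high moments, and it covers heavy-tailed ARCH models, so neither theorem contains the other. We do not know the minimal moment condition for Theorem 2.2.

## 6 Supplement A

### 6.1 Proofs of Section 3

**Proof of Lemma 3.1.** We also write $P_i$ for the $p$-step kernel of $\Xi$ after $t_i$, and $\nu$ for the corresponding law with $S=R_0$. Let $\pi_i$ be the law of $\Xi_{t_i}$ given $N\ge i$. Define recursively $c_i=\eta/\pi_i(S=R_0)$. Provided that $c_i\le\delta$, we get $\mathbb P(N=i\mid N\ge i)=\eta$ and the *linear* recursion
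$$(1-\eta)\pi_{i+1}=\pi_iP_i-\eta\nu.\tag{6.1}$$

By (3.2), $\pi_1W\le1/8$ and $\pi_{i+1}W\le(\pi_iW/8+1/7)/(1-\eta)$. Since $\eta\le1/8$, induction gives $\pi_iW\le1/2$. Thus $\pi_i(S=R_0)\ge1/2$ and $c_i\in[\eta,2\eta]$, so the construction is valid. In the same way (3.1) gives $\sup_i\|\pi_i\|_{(r)}<\infty$ for all $r$.

Put $r_j=r_*+(J-j)D$, and choose $\eta$ so small that $1-\eta>\max_{0\le j\le J}\lambda_{r_j}$. By (6.1), $\pi_i$ is a finite linear combination of laws of the ordinary chain started from $\nu$. Along an admissible curve these laws can be differentiated under the integral. To see this, let $F_u$ be a path density. Then $\sup_uF_u\le F_0+\int_0^1|\partial_uF_u|\,du$, which has all moments by (A2) and (A3). For $1\le j\le J'$ we obtain
$$(1-\eta)\pi_{i+1}^{(j)}=\pi_i^{(j)}P_i+\sum_{l<j}\binom jl\pi_i^{(l)}P_i^{(j-l)}.$$
Every term has mass zero. By (A3) and (3.1),
$$\|\pi_i^{(l)}P_i^{(j-l)}\|_{(r_j)}\le C\|\pi_i^{(l)}\|_{(r_l)}.$$
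Iterate in $i$, use (3.3), and argue by induction on $j$. This gives $\sup_i\|\pi_i^{(j)}\|_{(r_j)}\le C$, and the bounds for $c_i$ follow. ∎

**Proof of Lemma 3.2.** We construct a particle that either rests or travels along one of the given curves, which we call *roads*. We first prescribe the mass on each road. We then choose the traffic so that the total density is $\rho_u$. Constants in this proof depend only on $J$ and $q$.

*Step 1: the mass on the roads.* Let $\mu$ be the probability measure proportional to $\sum_{m\ge1}m^{-3}\sum_{i=0}^m\delta_{i/m}$. Index roads by $e=(x,x',v,\gamma)$, with the measure
$$\kappa(de)=dx\,dx'\,\mu(dv)\,\Pi_v(x,x';d\gamma).$$
Write $\Lambda=\Lambda(x,x')$ and put
$$g_e(u)=e^{-\Lambda^2(u-v)^2},\qquad w_e(u)=\tfrac1{20}\Lambda^{-2J-3}g_e(u)\rho_u(x)\rho_u(x').$$
The derivatives of $\log w_e$ of orders $1,\dots,J$ are bounded by $4\Lambda^2$. Hence, with $\bar w_e=\int_0^1w_e(u)\,du$,
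$$|w_e^{(j)}|\le C\Lambda^{2j}w_e,\qquad\sup_uw_e(u)\le C\Lambda^2\bar w_e.\tag{6.2}$$

At every point $z$ of the road, $|\log\rho_u(z)-\log\rho_v(z)|\le\Lambda|u-v|$. Since $3a-a^2\le9/4$, this implies
$$g_e(u)\rho_u(x)\rho_u(x')\le e^{9/4}\rho_v(x)\rho_v(x')\,\rho_u(z)/\rho_v(z).$$
Apply (ii) to $\varphi\rho_u/\rho_v$. As $e^{9/4}<10$, we obtain
$$\int\Lambda^{2J+2}w_e(u)\int_0^1\varphi(\gamma(s))\,ds\,\kappa(de)\le\tfrac12\int\varphi\rho_u.\tag{6.3}$$

Let $T_u$ and $U_u$ be the densities of the images of $w_e(u)\kappa(de)\,ds$ under $(e,s)\mapsto\gamma(s)$ and $(e,s)\mapsto x$, respectively. They have the same total mass. We claim that they have versions that are $C^J$ in $u$, with
$$0\le T_u\le\rho_u/2,\qquad|\partial_u^jT_u|+|\partial_u^jU_u|\le C\rho_u\quad(j\le J).\tag{6.4}$$

For $U_u$, differentiate under the integral using (6.2). For $T_u$, note that by (6.3) the measure $\Lambda^{2J+2}\bar w_e\,\kappa(de)\,ds$ is finite and has an absolutely continuous image under $(e,s)\mapsto\gamma(s)$. Disintegrate it with respect to $z=\gamma(s)$. Then $T_u(z)$ is a fixed density times a conditional expectation of $w_e(u)/(\Lambda^{2J+2}\bar w_e)$. By (6.2) this ratio and its first $J$ derivatives are uniformly bounded, so $T_u(z)$ is $C^J$ in $u$. By (6.2) and (6.3), the bounds (6.4) hold for almost all $z$ and all rational $u$. By continuity they hold for all $u$.

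Put $r_u=\rho_u-T_u\ge\rho_u/2$. This will be the density of the resting mass.

*Step 2: the traffic.* Let $\psi_u=\partial_u(\rho_u-T_u+U_u)$. Then
$$|\partial_u^j\psi_u|\le C(1+A)^{j+1}\rho_u\qquad(j<J).$$
Moreover $\int\psi_u=0$. Differentiation under the integral is justified here by $\sup_u\rho_u\le C(1+A)\int_0^1\rho_u\,du$ and $M_2<\infty$. Define
$$G(u)=\int e^{-\Lambda^2(u-v)^2}\mu(dv),\qquad F_e(u)=\frac{g_e(u)}{G(u)}\,\rho_u(x)\psi_u(x').$$
We have $G\ge c\Lambda^{-3}$ and $|G^{(j)}|\le C\Lambda^{2j}G$. Hence there is $K=C\Lambda^{m_1}$, with $m_1=m_1(J)$, which exceeds $|F_e/w_e|+|w_e'/w_e|$ and bounds the derivatives of these two ratios up to order $J-1$. The inflow and outflow of road $e$ are
$$I_e=Kw_e+F_e>0,\qquad O_e=I_e-w_e'>0.$$
Since $I_e\le2Kw_e$, for every $m$
$$\int\Lambda^m\Big(w_e(0)+\int_0^1I_e(u)\,du\Big)\kappa(de)\le CM_{m+m_1}.\tag{6.5}$$

Let $d_u(z)$ be the total inflow into roads starting at $z$, and $a_u(z)$ the total outflow from roads ending at $z$. We compute $a_u-d_u$ term by term. The terms $Kw_e$ cancel, because they are symmetric in $(x,x')$ and do not depend on $\gamma$. The terms $F_e$ contribute $\psi_u\int\rho_u-\rho_u\int\psi_u=\psi_u$. The term $-w_e'$ contributes $-\partial_uU_u$, again by symmetry. Therefore
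$$a_u(z)-d_u(z)=\partial_ur_u(z)\quad\text{for almost all }(u,z).\tag{6.6}$$

*Step 3: the particle.* At time $0$ the particle has distribution $r_0(z)\,dz$ on the resting positions and $w_e(0)\kappa(de)\,ds$ on the road positions $(e,s)$. When resting at $z$, it enters roads $e$ starting at $z$ at rate
$$\frac{I_e(u)}{r_u(z)}\,dx'\,\mu(dv)\,\Pi_v(z,x';d\gamma).$$
On a road its coordinate solves $(sw_e)'=I_e$, that is,
$$s'=\big((1-s)I_e+sO_e\big)/w_e>0.$$
When $s$ reaches $1$, the particle rests at $x'$. This defines the motion up to a possible accumulation of entries.

Suppose for a moment that, in addition to the initial mass, the roads are fed with the prescribed intensity $I_e(u)\,du\,\kappa(de)$. On road $e$ the quantity $sw_e(u)$ moves with the common speed $I_e(u)$, and new mass is added at $0$ at the same rate. It is therefore distributed according to Lebesgue measure on $[0,w_e(u))$, and mass leaves the road at rate $I_e-w_e'=O_e$. The resting density $n_u$ then solves
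$$\partial_un_u=a_u-(d_u/r_u)n_u,\qquad n_0=r_0.$$
By (6.6) its unique solution is $r_u$. Hence the resting mass enters the roads with intensity exactly $I_e(u)$.

This shows that $I=I^{[1]}+\mathcal KI$. Here $I^{[1]}$ is the intensity of the particle's first entry, and $\mathcal K$ is the positive operator that maps the intensity of one entry to that of the next. By iteration, the true entry intensity $\sum_{i\ge0}\mathcal K^iI^{[1]}$ is at most $I$. By (6.5) there are almost surely finitely many entries.

The occupation measures are increasing functions of the entry intensity. So the law at time $u$ is dominated by $r_u(z)\,dz$ at rest and $w_e(u)\kappa(de)\,ds$ on the roads. Both are probability measures, hence they coincide. Let $Z(u)$ be $z$ at rest and $\gamma(s)$ on a road. Then $Z(u)$ has density $r_u+T_u=\rho_u$.

*Step 4: the derivatives.* The equation $s'=K+F_e/w_e-s\,w_e'/w_e$ gives $|s^{(j)}|\le CK^j$ for $j\le J$. The derivatives of $\gamma$ vanish at its ends, and only finitely many roads are used. So $Z$ is $C^J$, with $|Z^{(j)}|\le C\Lambda K^j$ on road $e$. Bound the maximum over the roads used by the sum over them, and apply (6.5). ∎

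**Proof of Proposition 3.3.** We verify the hypotheses of Lemma 3.2, with $J'$ in place of $J$. Fix $v$, and write $\theta=\theta(v)$ and $\rho=\rho_\theta$. The road from $x$ to $x'$ will replace $x$ by $x'$ one window at a time.

*Step 1: one window.* Let $I=(a,b]$ be a set of $\ell=b-a$ consecutive times. Let $f_I=f_{(\theta_{a+1},\dots,\theta_b)}$ be the path density on $E^I$ started from the zero state.

Given $\xi,\xi'\in E^I$, draw independently two curves from (A4), conditioned to start at $\xi$ and at $\xi'$. Follow the first curve, then the segment between the two end points, and then the second curve backwards. Reparametrize each leg by a fixed smooth function that is flat at its ends. Call the result $\zeta(s)$.

If $\xi,\xi'$ are independent with density $f_I$, then
$$\zeta(s)\text{ has a density at most }\Gamma_1^\ell f_I\quad\text{for every }s,\tag{6.7}$$
with a constant $\Gamma_1$. On the outer legs this is (A4)(a). For the middle leg, note that $c^\ell\le f_I\le C^\ell$ on $B^I$ by (A1). The two end points are independent, lie in $B^I$, and have densities at most $(C\Gamma)^\ell$. Any convex combination of them lies in $B^I$ and has density at most $2^{d\ell}(C\Gamma)^\ell$.

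*Step 2: the whole road.* Let $R\ge R_0$. For $x,x'\in\Omega$, call $t\in\{0,\dots,k\}$ a *cut* if $S_{(t+p)\wedge k}\le R$ for both paths. The times $0$ and $k$ are always cuts. Let $\ell(x,x')$ be the largest distance between consecutive cuts. It is symmetric and does not depend on $v$.

For consecutive cuts $a<b$, taken from left to right, move along
$$z(s)=(x'_{\le a},\ \zeta(s),\ x_{>b}),$$
where $\zeta$ joins $x_I$ to $x'_I$. Give each window an equal share of $[0,1]$.

By (A4)(b), $|z_t(s)|\le S_t(x)\vee S_t(x')$ for all $t$. Induction on $t$ gives
$$S_t(z(s))\le S_t(x)\vee S_t(x').\tag{6.8}$$
In particular the road stays in $\Omega$.

*Step 3: factorization at cuts.* Fix $a<b$. Let $\Omega_{ab}$ be the set of $x\in\Omega$ with $S_{(a+p)\wedge k}(x)\le R$ and $S_{(b+p)\wedge k}(x)\le R$. We claim that there are positive functions $h^\pm$ with
$$C_R^{-1}2^{-\ell}\le\frac{\rho(x)}{h^-(x_{\le a})f_I(x_I)h^+(x_{>b})}\le C_R\quad\text{on }\Omega_{ab},\tag{6.9}$$
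where $C_R$ depends only on $R$ and the model.

To prove this we sort the factors of (3.4). The constant and the transition factors with $t\le a$ go into $h^-$. The transition factors with $t>b+p$ go into $h^+$, and those with $a+p<t\le b$ are factors of $f_I$. There remain at most $2p$ transition factors of $\rho$ and at most $p$ factors of $f_I$. Their arguments are bounded by $\beta^{-2p}R$, so (A1) applies to them.

The weights $\omega_i$ with $t_i+p\le a$ go into $h^-$. Choose $m_R\ge0$ with $\beta^{m_R}R\le R_0$. On $\Omega_{ab}$ we have $S_b\le\beta^{-p}R$. Hence the weights with $t_i\ge b+p+m_R$ depend only on $x_{>b}$, and they go into $h^+$. At most $\ell+2p+m_R$ weights remain, and each lies in $[\frac12,1]$. This proves (6.9).

*Step 4: congestion.* Let $x,x'$ be independent with density $\rho$. If both lie in $\Omega_{ab}$, then $z(s)\in\Omega_{ab}$ by (6.8). For the same reason $(x_{\le a},x'_{>b})$ belongs to the set $\mathcal H$ of pairs for which $(x_{\le a},\zeta^*,x'_{>b})\in\Omega_{ab}$ for all $\zeta^*\in B^I$.

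Apply the upper bound in (6.9) to both paths, and integrate out $x_I,x'_I$ using (6.7). For $\varphi\ge0$ and every $s$,
$$\mathbb E\big[1_{\{x,x'\in\Omega_{ab}\}}\varphi(z(s))\big]\le C_R^2\Gamma_1^\ell\int_{\Omega_{ab}}\varphi\,h^-f_Ih^+\cdot\int_{\mathcal H}h^-h^+.$$
By the lower bound in (6.9), the first integral is at most $C_R2^\ell\int\varphi\rho$. The same bound gives
$$\int_{B^I}f_I\cdot\int_{\mathcal H}h^-h^+\le\int_{\Omega_{ab}}h^-f_Ih^+\le C_R2^\ell.$$
Since $\int_{B^I}f_I\ge c^\ell$, there is a constant $\Gamma_2\ge\Gamma$, *not depending on $R$*, such that
$$\mathbb E\big[1_{\{x,x'\in\Omega_{ab}\}}\varphi(z(s))\big]\le C_R^4\,\Gamma_2^{\,b-a}\int\varphi\rho.\tag{6.10}$$

Now let $R=R(k)\to\infty$ so slowly that $C_{R(k)}^4\le Ck$. With a sufficiently large constant $C$, put
$$\Lambda(x,x')=Ck^{J+3}\,\Gamma_2^{\ell(x,x')}(1+|x|+|x'|)^D.$$
Condition (i) of Lemma 3.2 follows from (A4)(c), (3.5) and (6.8). Condition (ii) follows by summing (6.10) over the at most $k^2$ pairs $(a,b)$. Indeed, $\ell(x,x')\ge b-a$ whenever $a,b$ are consecutive cuts.

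*Step 5: moments of $\Lambda$.* It remains to show that $M_m\le C_{m,\epsilon}e^{\epsilon k}$ for all $m$ and $\epsilon$. By the Cauchy–Schwarz inequality we may treat the factors of $\Lambda$ separately.

By Jensen's inequality, (3.5) and (3.1), for every $j\ge1$,
$$\int(1+|x|)^m\rho\le\Big(C^k\int(1+|x|)^{mj}f_\theta\Big)^{1/j}\le C^{k/j}\big(kC_{m,j}\big)^{1/j}.$$
Since $j$ is arbitrary, this factor is subexponential.

Next let $x,x'$ be independent with density $f_\theta$, and put $\Sigma_t=V_t^r+(V'_t)^r$ with $r\ge r_*$. For $k$ large, depending on $r$, inequality (3.1) gives
$$\mathbb E[\Sigma_{t+1}\mid\text{past}]\le4\beta^r\Sigma_t\quad\text{on }\{S_t(x)\vee S_t(x')>R(k)\}.$$
Also $\mathbb E\Sigma_t\le C(r)$. Hence the probability that $S_t(x)\vee S_t(x')>R(k)$ at $i$ given consecutive times is at most $C(r)(4\beta^r)^{i-1}$.

For $x,x'\in\Omega$, the event $\ell(x,x')>\epsilon k$ requires at least $\epsilon k-1$ such times. Using $\rho\le C^kf_\theta$ once more, we get for large $k$
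$$\iint\Gamma_2^{m\ell(x,x')}\rho(x)\rho(x')\,dx\,dx'\le\Gamma_2^{m\epsilon k}+\Gamma_2^{mk}C^{2k}\,k\,C(r)(4\beta^r)^{\epsilon k-2}.$$
The constants $C$ and $\Gamma_2$ do not depend on $r$. For large $r$ the last term therefore tends to zero. The remaining finitely many values of $k$ are covered by $\ell(x,x')\le k$. Since $\epsilon$ is arbitrary, the proof is complete. ∎

### 6.2 Proofs of Section 4

**Proof of Theorem 4.2.** A log-concave density is bounded and has exponential tails. Conditions (A1)–(A3) follow directly, and it remains to verify (A4).

*Case (L).* Let $\bar m_t$ be the convolution of $m(\theta_t,\cdot)$ with a smooth probability density supported in the unit ball. Then $|\bar m_t-m(\theta_t,\cdot)|\le2L$, and the derivatives of $\bar m_t$ of orders $1,\dots,J$ are uniformly bounded. Use the coordinates $e_t=x_t-\bar m_t(y_{t-1})$. This change of variables is triangular and preserves volume.

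Given the past, $e_t$ has a density $g_t=\sigma^{-1}g((\cdot-b)/\sigma)$ with $|b|\le2L$ and $c\le\sigma\le C$. Thus $g_t\le C$, and $g_t\ge c$ on $[-1,1]$. By log-concavity, uniformly in the past and in $z\ge1$,
$$\sup_{z'\ge z}g_t(z')+\int_z^\infty g_t\le Cg_t(z),\tag{6.11}$$
and symmetrically for $z\le-1$.

Let $U_1,\dots,U_\ell$ be independent and uniform on $[-1,1]$. For $t=\ell,\ell-1,\dots,1$, in this order, move $e_t$ linearly to $U_t$ while keeping the other $e$-coordinates fixed.

We claim that the conditional density of $(1-s)e_t+sU_t$ is at most $Cg_t$. On $[-1,1]$ this holds because that density is bounded. Let $z>1$.

- For $s\le1/2$, the density at $z$ is $(1-s)^{-1}\mathbb E\,g_t\big((z-sU_t)/(1-s)\big)$, and the argument of $g_t$ is at least $z$.
- For $s\ge1/2$, the density at $z$ is at most $\int_z^\infty g_t$.

In both cases (6.11) applies, and $z<-1$ is symmetric. At stage $t$ the earlier coordinates have their original law. The later ones are uniform on $[-1,1]$, where their conditional densities under $f_\theta$ are at least $c$. This proves (a).

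Choose $R_0$ so large that $|\bar m_t(y)|+1\le\beta S$ whenever $S\ge R_0$ and $\chi|y|\le\beta^2S$. Let $z$ be the path at stage $t$. Then $z_i=x_i$ for $i<t$. The value $z_t$ lies between $x_t$ and a point of modulus at most $\beta S_{t-1}(x)$. For $i>t$ we have $|z_i|\le\beta S_{i-1}(z)$. Induction on $i$ gives (b), and it also shows that the final path lies in $B^\ell$.

Finally, $|e_t-U_t|\le C(1+|x|)$. By the chain rule and induction on $i$, the $j$-th derivative of $z_i$ during stage $t$ is at most $(C^{i-t+1}(1+|x|))^j$. Reparametrize each stage so that it is flat at its ends, and concatenate. This gives (c), after increasing $D$ if necessary.

*Case (T).* Choose $R_0$ so that each interval of the partition meets $[-R_0,R_0]$ in a set of positive length. Given $x$, let $\mathcal D$ be the product of $\ell$ intervals containing it. Let $U$ be uniform on $\mathcal D_0=\mathcal D\cap B^\ell$, and put $\gamma(s)=(1-s)x+sU$. Conditions (b) and (c) are clear.

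On $\mathcal D$ the density $f_\theta$ is log-concave and at most $C^\ell$. On $\mathcal D_0$ it is at least $c^\ell$, and $\mathcal D_0$ has volume at least $c^\ell$, where $c\le1$. For $z=(1-s)x+sU$, log-concavity gives
$$f_\theta(x)\le c^{-\ell}f_\theta(z)f_\theta(x)^s.$$
For $s\le1/2$, condition on $U$ and change variables in $x$. The density of $\gamma(s)$ at $z$ is then at most $(2C/c)^\ell f_\theta(z)$.

For $s\ge1/2$, condition on $x$ and change variables in $U$. The density at $z$ is at most $(2/c^2)^\ell f_\theta(z)\int f_\theta^s$. Successive integration gives $\int f_\theta^s\le C^\ell$, uniformly in $s\in[1/2,1]$. This proves (a). ∎

**Proof of Theorem 4.4.** We may assume $q\le2$. Write $X_t=\tilde X_t(u)$, and evaluate the derivatives of $m$ at $u$. Suppose that the quotient is bounded along a sequence $v_i\to u$. Along a subsequence, $(\tilde X_t(v_i)-X_t)/(v_i-u)$ converges weakly in $L^q$ to a stationary, $\mathcal F_t$-measurable process $D_t$. Put
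$$A_t=\partial_ym(X_{t-1})D_{t-1}+\partial_um(X_{t-1}).$$

Let $W$ be bounded and $\mathcal F_{t-1}$-measurable, and let $\varphi\in C_c^\infty$. By (4.2),
$$\mathbb E[W\varphi(\tilde X_t(v))]=\mathbb E[W\Phi(v,\tilde X_{t-1}(v))],\qquad\Phi(v,y)=\mathbb E\varphi(m(v,y)+\xi_0).$$
Expand both sides to first order along the subsequence. The remainders are $O(|v_i-u|^q)$, because $\varphi$ and $\Phi$ have bounded first and second derivatives. We obtain
$$\mathbb E[W\varphi'(X_t)(D_t-A_t)]=0.$$
A finite signed measure on $\mathbb R$ that annihilates all such $\varphi'$ is zero. Hence $\mathbb E[D_t\mid\mathcal F_{t-1},X_t]=A_t$.

Let $\bar D_t=\mathbb E[D_t\mid X_s,\ s\le t]$. By (4.2), $X_t$ is conditionally independent of $\mathcal F_{t-1}$ given $(X_s)_{s<t}$. Therefore
$$\bar D_t=\partial_ym(X_{t-1})\bar D_{t-1}+\partial_um(X_{t-1}).\tag{6.12}$$
In particular $\bar D_t$ is a function of $(X_s)_{s<t}$.

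Put $\Pi_j=\prod_{i<j}\partial_ym(X_{t+i})$, where $i$ starts at $0$. Iterating (6.12) forwards gives
$$\bar D_t=\frac{\bar D_{t+j}}{\Pi_j}-\sum_{i=0}^{j-1}\frac{\partial_um(X_{t+i})}{\Pi_{i+1}}.$$
By the ergodic theorem $|\Pi_j|\to\infty$ almost surely. By stationarity the first term tends to zero in probability. So $\bar D_t$ is also a function of $(X_s)_{s\ge t}$.

The transition density is positive. Hence the joint law of $(X_s)_{s<t}$ and $(X_s)_{s\ge t}$ is equivalent to the product of their laws, and $\bar D_t$ must be a constant $c_0$. Then (6.12) gives $\partial_um=c_0(1-\partial_ym)$ almost everywhere, and everywhere by continuity. This contradicts the assumption. ∎
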